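\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\FPP}{FPP}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic points and a dynamical Schur theorem]{Periodic points of polynomials over finite fields\\ and a dynamical Schur theorem}
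\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the polynomials of degree $d$ for which a positive proportion of the points of a large finite field of characteristic prime to $d$ is periodic. Apart from power maps, Chebyshev polynomials and permutation polynomials there is exactly one further family, whose members make half of the points periodic. This answers a question of Juul, Kurlberg, Madhu and Tucker for all polynomials, and decides when the arithmetic iterated Galois group of a polynomial over a number field has positive fixed-point proportion. The proof adapts the induction of traces from the theory of KMS-states and combines it with the structure theory of Schur rings.
\end{abstract}

\maketitle

\section{Introduction}

A random self-map of a set with $q$ elements has on the order of $\sqrt q$ periodic points, and a polynomial of fixed degree over $\F_q$ is commonly expected to behave in a similar way. Power maps and Chebyshev polynomials do not, and neither do permutation polynomials, for which every point is periodic. The last class is understood through Fried's solution of Schur's conjecture \cite{Fri}, see also \cite{Mue}: if $q$ is large and prime to the degree, a permutation polynomial is a composite of linear polynomials and Dickson polynomials. The aim of this paper is a dynamical version of that theorem, in which we only require that a positive proportion of the points be periodic.

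The Galois theoretic approach to such problems goes back to Odoni \cite{Odo}. A periodic point lies in the image of every iterate, and the size of that image is governed by the proportion of elements in a Galois group that have a fixed point. Jones \cite{Jon} studied this fixed-point proportion for iterated monodromy groups by means of martingales. Juul, Kurlberg, Madhu and Tucker \cite{JKMT} considered the reductions of a rational function over a number field. They proved that the proportion of periodic points tends to zero if the critical orbits are infinite and disjoint and no extension of the constants occurs. They asked for a classification of the maps for which the proportion does not tend to zero \cite[Question~1.1]{JKMT}, and separately of those for which its lower limit is positive \cite[Question~1.4]{JKMT}. Bridy, Jones, Kelsey and Lodge raised the corresponding problem for a fixed map along the extensions of a finite field \cite[Question~1.1]{BJKL}.

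The lower limit is by now well understood for polynomials. Following partial results in \cite{JKMT,BJKL}, Fari\~na-Asategui and Radi \cite{FR} showed that among tamely ramified polynomials only those of Chebyshev type have a geometric iterated Galois group with positive fixed-point proportion, so that the lower limit vanishes for all others. We refer to \cite{Ra2} for the lower limit over number fields and to \cite{Ra3} for an extension to rational functions. The geometric group, however, only accounts for those finite fields whose Frobenius acts trivially on the relevant constants. To control the upper limit one has to treat every Frobenius coset, and here much less is known. Convergence to zero has been proved under hypotheses on the critical orbits, for instance in \cite[Theorem~1.3]{JKMT}, \cite{HB} and \cite[Theorem~1.4]{BJKL}. In the other direction, the arithmetic iterated Galois group of a unicritical polynomial of odd degree can have positive fixed-point proportion \cite{Ra1,Fa}.

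The obvious exceptions do not exhaust the list. Consider
\[f(x)=(x^5-5x^3+5x)^2\]
modulo a prime $p\equiv 3,7\pmod{20}$. The quintic is odd and permutes $\F_p$, while squaring permutes $\F_p/\{\pm1\}$. Hence $f$ permutes the squares and has $(p+1)/2$ periodic points. We say that polynomials built in this manner are of \emph{folded type}. Our main result, Theorem~\ref{thm:finite}, states that there are no further exceptions. It needs no assumption on critical orbits, and it is uniform over all polynomials of degree $d$ and all finite fields of characteristic prime to $d$. Theorem~\ref{thm:number} then settles \cite[Question~1.1]{JKMT} for polynomials and gives the arithmetic counterpart of the classification in \cite{FR}. We do not treat general rational functions, and we obtain no rate of convergence.

The starting point of the proof comes from operator algebras. Brownlowe, Larsen, Ramagge and Stammeier \cite{BLRS} study a right LCM monoid by inducing traces from its core, one level at a time, through a Fock module. The induced trace is a sum over fixed points, and the equilibrium states at the lowest admissible inverse temperature correspond to the traces that induction leaves unchanged \cite[Theorem~3.6]{BLRS}. A polynomial gives rise to a right LCM monoid whose core is the absolute Galois group of $k(t)$, and we apply the same induction, with a different normalisation, to class functions on a Frobenius coset. The indicator function of the elements that fix a ray in the tree of preimages turns out to be unchanged. Together with a mixing property of the kind found in \cite{FR,Ra3}, this shows that a positive proportion of periodic points bounds the number of absolutely irreducible factors of $f^n(x)-f^n(y)$ defined over the ground field, uniformly in $n$, unless $f$ is a power map or a Chebyshev polynomial.

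Most of the work lies in classifying the polynomials with this boundedness property. In Schur's problem the bound is $1$, and one can deal with each indecomposable factor of $f$ separately. That reduction fails here, because a rational factor of $R(x)-R(y)$ may split into irrational ones when another polynomial is substituted. We control this splitting with the structure theorem for Schur rings over cyclic groups due to Leung--Man and Evdokimov--Ponomarenko. Schur rings were applied to the monodromy of polynomials earlier by Pakovich and Muzychuk \cite{PM}. It emerges that splitting can only remove a rational factor inside a power map or Chebyshev polynomial of prime power degree. In an iterate these blocks overlap, and they merge into a single block unless the overlap has degree two. This remaining case produces the folded type.

Section~\ref{sec:prelim} contains background material, and Section~\ref{sec:main} the statements of the main results. In Section~\ref{sec:tools} we develop the induction of class functions and derive the bound on rational factors. The classification occupies Section~\ref{sec:class}, and Section~\ref{sec:transfer} carries it back to finite fields and number fields. Section~\ref{sec:examples} gives the explicit list over $\Q$ and some examples.

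\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a perfect field with algebraic closure $\kb$, and $\mu_n\subset\kb$ is the group of $n$th roots of unity. All polynomials that we compose are nonconstant, of degree not divisible by the characteristic. We write $f^n$ for the $n$th iterate of $f$, and $v_\ell$ for the $\ell$-adic valuation. The lemmas in this section are essentially classical, compare \cite{Fri,Mue,MZ}. We include proofs as we need them in arbitrary characteristic.

\subsection{Cyclic and dihedral polynomials}

The Dickson polynomial $D_n(x,a)=x^n-nax^{n-2}+\cdots$ is defined by $D_n(z+a/z,a)=z^n+(a/z)^n$. Thus $D_n(x,0)=x^n$, and $T_n:=D_n(x,1)$ is the Chebyshev polynomial.

We regard a polynomial $P$ of degree $n$ as a map between two affine lines, whose affine coordinates over $\kb$ may be changed independently. We call $P$ \emph{cyclic} if it has the form $cx^n$ in some pair of coordinates, and \emph{dihedral} if it has the form $\pm T_n$. Such coordinates are \emph{standard}. A polynomial of one of these two \emph{kinds} is \emph{special}.

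\begin{lemma}\label{lem:standard}
Let $P$ be special of degree $n\geq3$. Then $P=cD_n(x+b,a)+c'$ for unique $a,b,c,c'\in\kb$, which lie in $k$ if $P\in k[x]$. If $a=0$, then $P$ is only cyclic and its standard coordinates are unique up to scalars. If $a\neq0$, then $P$ is only dihedral and they are unique up to signs.
\end{lemma}
\begin{proof}
The form of $P$ follows from $\alpha^{-n}T_n(\alpha x)=D_n(x,\alpha^{-2})$. The coefficients of $x^n$, $x^{n-1}$, $x^{n-2}$ and $1$ determine $c,b,a,c'$ in turn. A standard coordinate on the source is $\alpha(x+b)$, where $\alpha^{-2}=a$ in the dihedral case. It determines the coordinate on the target up to a scalar or a sign, respectively.
\end{proof}

\subsection{Basic sets and Schur rings}\label{subsec:basic}

Let $P$ have degree $n$ and leading coefficient $c$. The homogeneous part of highest degree of an irreducible factor of $P(y)-P(x)$ over $\kb$ is proportional to $\prod_{\zeta\in B}(y-\zeta x)$ for some $B\subset\mu_n$. These sets $B$ partition $\mu_n$ and do not depend on the coordinates. We call them the \emph{basic sets} of $P$. If $P\in k[x]$, an element of $\Gal(\kb/k)$ preserves a factor, up to a scalar, if and only if it preserves its basic set.

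Put $t=cz^n$. By Hensel's lemma, the roots of $P(x)-t$ are Laurent series
\begin{equation}\label{eq:roots}
x_\zeta=\sum_{i\leq1}b_i\zeta^iz^i\qquad(\zeta\in\mu_n,\ b_1=1).
\end{equation}
The Galois group $G$ of $P(x)-t$ over $\kb(t)$ thus acts on $\mu_n$. It contains the translations by $\mu_n$ as an inertia group over $t=\infty$, and the basic sets are the orbits of the stabiliser $G_1$. In other words, they are the basic sets of a Schur ring over $\mu_n$. The \emph{radical} of $B$ is the group $\{\eta\in\mu_n\mid\eta B=B\}$. If $P=R\circ V$, we call $V$ a \emph{right factor} of $P$.

\begin{lemma}\label{lem:basic}
Let $P$ have degree $n$, and let $m\mid n$.
\begin{enumerate}[(i)]
\item If $P=R\circ V$ with $\deg V=m$, then the basic sets of $V$ are the basic sets of $P$ contained in $\mu_m$. Those of $R$ are the sets $B^m=\{\zeta^m\mid\zeta\in B\}$ with $B$ a basic set of $P$.
\item $P$ has a right factor of degree $m$ if and only if $\mu_m$ is a union of basic sets. This factor is unique up to the coordinate on its target, and can be chosen in $k[x]$ if $P\in k[x]$. The degrees that occur are closed under $\gcd$ and $\lcm$, and one right factor is a right factor of another whenever its degree divides the degree of the other.
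\item The radical of a basic set is a union of basic sets.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $V(y)-V(x)$ divides $P(y)-P(x)$. Further, the finite map $V\times V$ sends each component of the curve $P(x)=P(y)$ onto a component of $R(x)=R(y)$, and raises the slopes at infinity to the power $m$.

As $G=\mu_nG_1$, the groups between $G_1$ and $G$ are the sets $\mu_mG_1$ for which $\mu_m$ is $G_1$-invariant. Their intersections and joins correspond to $\gcd$ and $\lcm$. By L\"uroth's theorem and total ramification at infinity, their fixed fields are the fields $\kb(V(x_1))$ with $V$ a right factor. The unique monic choice with $V(0)=0$ is Galois invariant if $P\in k[x]$. This proves (ii).

For (iii), we have $g(\eta B)=g(\eta)B$ for $g\in G$ and $\eta\in\mu_n$. Hence $G_1$ preserves the radical of $B$.
\end{proof}

\begin{lemma}\label{lem:normal}
For $P$ of degree $n\geq2$ the following are equivalent:
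\begin{enumerate}[(i)]
\item $P$ is special;
\item every basic set is contained in a set $\{\zeta,\zeta^{-1}\}$;
\item $\mu_n$ is normal in $G$.
\end{enumerate}
The basic sets are the singletons if $P$ is cyclic, and the sets $\{\zeta,\zeta^{-1}\}$ if $P$ is dihedral.
\end{lemma}
\begin{proof}
The components of $x^n=y^n$ and of $T_n(x)=T_n(y)$ are parametrised by $(z,\zeta z)$ and by $(z+z^{-1},\zeta z+\zeta^{-1}z^{-1})$. This gives the last claim, and shows that (i) implies (ii). If (ii) holds, then $G$ preserves an $n$-gon on which $\mu_n$ acts by rotations, whence (iii).

Assume (iii), so that $G=\mu_n\rtimes K$ with $K\leq(\Z/n\Z)^\times$. Let $E$ be the splitting field of $P(x)-t$, and for $\kappa\in K$ put
\[w_\kappa:=n^{-1}\sum_{\zeta\in\mu_n}\zeta^{-\kappa}x_\zeta=\sum_{i\equiv\kappa\ (\mathrm{mod}\ n)}b_iz^i.\]
These elements are integral over $\kb[t]$. The group $K$ permutes them according to its regular action on the indices, and it acts simply transitively on the places of $E$ over $t=\infty$. At the place given by \eqref{eq:roots}, $w:=w_1$ has a simple pole, whereas $w_\kappa$ vanishes for $\kappa\neq1$. So $w$ has a single simple pole on $E$ and at least $|K|-1$ zeros. It follows that $E=\kb(w)$ and $|K|\leq2$. The group $\mu_n$ acts on $w$ by multiplication.

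If $|K|=1$, then $x_1$ is linear in $w$ and $t$ is linear in $w^n$. If $|K|=2$, the involution in $K$ exchanges the places $w=0$ and $w=\infty$, so after rescaling it is $w\mapsto w^{-1}$. Their invariance and pole orders then show that $x_1$ is linear in $w+w^{-1}$ and $t$ is linear in $w^n+w^{-n}$.
\end{proof}

By Lemma~\ref{lem:basic}(ii), the identities $x^{mn}=x^m\circ x^n$ and $T_{mn}=T_m\circ T_n$ account for all decompositions of special polynomials. So if $R\circ V$ is given in standard coordinates, there is a coordinate on the middle line for which $R$ and $V$ are both standard of that kind.

\begin{lemma}\label{lem:glue}
The following hold:
\begin{enumerate}[(i)]
\item If $R\circ W$ and $W\circ V$ are special and $\deg W\geq3$, then $R\circ W\circ V$ is special.
\item If $f$ has degree $d\geq2$ and $f^3$ is special, then $f$ is conjugate over $\kb$ to $x^d$ or $\pm T_d$.
\end{enumerate}
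\end{lemma}
\begin{proof}
In (i), both composites supply standard coordinates for $W$. By Lemma~\ref{lem:standard} these are of the same kind and agree up to scalars or signs, so all three maps can be made standard at once. In (ii), choose coordinates $\xi_0,\dots,\xi_3$ that make the three copies of $f$ standard of the same kind. Then $f^2$ is standard for $(\xi_0,\xi_2)$ and for $(\xi_1,\xi_3)$. Hence $\xi_1$ agrees with $\xi_0$ up to a scalar or a sign, respectively, and $f$ is standard for $(\xi_0,\xi_0)$.
\end{proof}

We need one substantial result on Schur rings, due to Leung and Man \cite{LM1,LM2} in the form given by Evdokimov and Ponomarenko \cite[\S\S5--6]{EP}. Consider a Schur ring over a finite cyclic group in which a basic set containing a generator has trivial radical. Then it is the tensor product of a normal Schur ring and Schur rings of rank two. Here normal means that the translations form a normal subgroup of the automorphism group. Since $G$ is contained in the automorphism group of its Schur ring, we obtain:

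\begin{thm}\label{thm:LM}
Let $P$ have degree $n\geq2$, and suppose that a basic set containing a generator of $\mu_n$ has trivial radical. Then one of the following holds:
\begin{enumerate}[(a)]
\item $\mu_n\setminus\{1\}$ is a basic set;
\item $\mu_n$ is normal in $G$;
\item $\mu_n$ is the direct product of two proper subgroups that are unions of basic sets.
\end{enumerate}
\end{thm}

\subsection{Galois groups of iterates}\label{subsec:galois}

Let $f\in k[x]$ have degree $d\geq2$. Let $\Omega\supset\kb$ be a separable closure of $k(t)$, and put $\Pi:=\Gal(\Omega/k(t))$ and $\Gamma:=\Gal(\Omega/\kb(t))$. These groups act on the tree $\bigsqcup_{n\geq0}f^{-n}(t)$, transitively on each level. Their images in the automorphism group of the tree are the \emph{arithmetic} and the \emph{geometric iterated Galois group} of $f$.

For $\sigma\in\Gal(\kb/k)$, let $C_\sigma\subset\Pi$ be the coset of $\Gamma$ lying over $\sigma$, and let $\nu$ be its $\Gamma$-invariant probability measure. Let $X_n(g)$ be the number of fixed points of $g$ in $f^{-n}(t)$, and put
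\[U_n:=\{g\in C_\sigma\mid X_n(g)>0\},\qquad U:=\bigcap_nU_n,\qquad\delta_f(\sigma):=\nu(U).\]
The sets $U_n$ decrease, and $U$ consists of the elements of $C_\sigma$ that fix a ray. The \emph{fixed-point proportion} of the arithmetic group is the Haar measure of the set of all elements fixing a ray, that is,
\begin{equation}\label{eq:FPP}
\FPP(f/k)=\int_{\Gal(\kb/k)}\delta_f(\sigma)\,d\sigma.
\end{equation}

For a finite continuous $\Pi$-set, the average number of fixed points over $C_\sigma$ is the number of $\Gamma$-orbits that $C_\sigma$ preserves. In particular $\int X_n\,d\nu=1$. More generally, $\int X_n^j\,d\nu$ is the number of $\sigma$-invariant irreducible components over $\kb$ of the curve
\begin{equation}\label{eq:curve}
f^n(x_1)=\dots=f^n(x_j).
\end{equation}
A \emph{stable factor} of $(f,\sigma)$ is an irreducible factor over $\kb$ of some $f^n(x)-f^n(y)$, taken up to scalars, that is preserved by $\sigma$.

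\section{Main results on periodic points}\label{sec:main}

We state two theorems, one for finite fields and one for number fields. Both refer to the following classes of polynomials. Conjugacy always means conjugacy by a linear polynomial.

\begin{definition}\label{def:exceptional}
Let $\sigma\in\Gal(\kb/k)$, let $\ell$ be an odd prime other than the characteristic, and let $\zeta$ generate $\mu_\ell$. A Dickson polynomial $D_\ell(x,a)$ with $a\in k$ is \emph{$\sigma$-exceptional} if either $a=0$ and $\sigma(\zeta)\neq\zeta$, or $a\neq0$ and $\sigma(\zeta)\notin\{\zeta,\zeta^{-1}\}$.
\end{definition}

\begin{definition}\label{def:types}
Let $f\in k[x]$ have degree $d\geq2$, and let $\sigma\in\Gal(\kb/k)$.
\begin{enumerate}[(i)]
\item $f$ is \emph{toric} if it is conjugate over $\kb$ to $x^d$ or $\pm T_d$.
\item $f$ is of \emph{Schur type} for $\sigma$ if it is a composite of linear polynomials over $k$ and $\sigma$-exceptional Dickson polynomials.
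\item $f$ is of \emph{folded type} for $\sigma$ if $\sigma$ moves $\sqrt{-1}$ and $f$ is conjugate over $k$ to $h(x^2)$ or to $h(x)^2$, where $h(x^2)$ is a composite of copies of $x^2$, maps $cx$ with $c\in k^\times$, and $\sigma$-exceptional Dickson polynomials.
\end{enumerate}
\end{definition}

For $k=\F_q$ we always take $\sigma$ to be the Frobenius $x\mapsto x^q$. The conditions in Definition~\ref{def:exceptional} then read $\ell\nmid q-1$ and $\ell\nmid q^2-1$. They say precisely that $D_\ell(x,a)$ permutes $\F_q$, see \cite[Chapter~3]{LMT}. The condition on $\sqrt{-1}$ reads $q\equiv3\pmod4$. We write $\Per(f,\F_q)$ for the set of periodic points of $f$ in $\F_q$.

\begin{thm}\label{thm:finite}
Let $d\geq2$ and $\varepsilon>0$. There is $q_0=q_0(d,\varepsilon)$ such that, for every prime power $q$ coprime to $d$ and every $f\in\F_q[x]$ of degree $d$, we have:
\begin{enumerate}[(1)]
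\item If $f$ is of Schur type, then $|\Per(f,\F_q)|=q$.
\item If $f$ is of folded type, then $|\Per(f,\F_q)|=(q+1)/2$.
\item If $q\geq q_0$ and $f$ is not toric, not of Schur type and not of folded type, then $|\Per(f,\F_q)|<\varepsilon q$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) are contained in Lemma~\ref{lem:count}. Part (3) is Proposition~\ref{prop:uniform}, which rests on Proposition~\ref{prop:bound} and Theorem~\ref{thm:algebraic}.
\end{proof}

\begin{remark}
The periodic points of $x^d$ and $T_d$ can be counted inside cyclic groups, see \cite{MT}. The hypothesis on the characteristic cannot be dropped. If $3\nmid m$, the periodic points of $x^3-x$ in $\F_{3^m}$ are the elements of trace zero, so their proportion is $1/3$.
\end{remark}

\begin{thm}\label{thm:number}
Let $k$ be a number field, and let $f\in k[x]$ have degree at least two. The following are equivalent:
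\begin{enumerate}[(1)]
\item $|\Per(f,\F_{\mathfrak p})|/|\F_{\mathfrak p}|$ does not tend to zero as $\mathfrak p$ runs through the primes of $k$ of good reduction.
\item $\FPP(f/k)>0$.
\item $f$ is toric, or of Schur or folded type for some $\sigma\in\Gal(\kb/k)$.
\end{enumerate}
If $f$ is not toric, then $\delta_f(\sigma)$ equals $1$ when $f$ is of Schur type for $\sigma$, equals $1/2$ when $f$ is of folded type for $\sigma$, and vanishes otherwise.
\end{thm}

We prove Theorem~\ref{thm:number} at the end of Section~\ref{sec:transfer}.

\section{Three tools: induction, independence, and a bound for stable factors}\label{sec:tools}

In this section we fix $f\in k[x]$ of degree $d\geq2$ and $\sigma\in\Gal(\kb/k)$, and use the notation of Subsection~\ref{subsec:galois}.

\subsection{Induction of class functions}

Choose $t_1\in f^{-1}(t)$. As $\Omega$ is also a separable closure of $\kb(t_1)$, there is a $\kb$-automorphism $\theta$ of $\Omega$ with $\theta(t)=t_1$. Then $\iota(g):=\theta g\theta^{-1}$ defines an isomorphism of $\Pi$ onto the stabiliser of $t_1$, and $\iota(C_\sigma)=C_\sigma\cap\iota(\Pi)$. By a \emph{class function} we mean a bounded Borel function on $C_\sigma$ that is invariant under conjugation by $\Gamma$. For a class function $u$ we define another one by
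\begin{equation}\label{eq:L}
(Lu)(g):=\sum_{\substack{s\in\Gamma/\iota(\Gamma)\\ s^{-1}gs\in\iota(\Pi)}}u\bigl(\iota^{-1}(s^{-1}gs)\bigr).
\end{equation}
The summands correspond to the points $s(t_1)$ of $f^{-1}(t)$ fixed by $g$. The element $\iota^{-1}(s^{-1}gs)$ acts on the whole tree as $g$ acts on the subtree rooted at $s(t_1)$. In particular, $X_n=L^n1$.

\begin{remark}
The monoid $\Pi\rtimes_\iota\N$ is right LCM, with core $\Pi$ and generalised scale $(g,n)\mapsto d^n$. Its core equivalence classes are the vertices of our tree. The trace induced from $\tau$ at the first level in \cite[Lemma~5.2]{BLRS} is given on $\Pi$ by the formula for $d^{-1}L\tau$. We look at fixed points of $L$ instead of $d^{-1}L$, and \eqref{eq:invariance} below takes the place of the reconstruction formula in \cite[Remark~4.3]{BLRS}. No results on $C^*$-algebras are needed in what follows.
\end{remark}

\begin{lemma}\label{lem:fixed}
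For all class functions $u,w$ we have $\int(Lu)w\,d\nu=\int u\cdot(w\circ\iota)\,d\nu$. Moreover, $L1_U=1_U$ almost everywhere, and therefore
\begin{equation}\label{eq:invariance}
\int_Uw\,d\nu=\int_Uw\circ\iota^j\,d\nu\qquad\text{for all }j\geq0.
\end{equation}
\end{lemma}
\begin{proof}
Conjugation by $\Gamma$ preserves $\nu$ and $w$. Hence each of the $d$ cosets $s$ in \eqref{eq:L} contributes $\int_{\iota(C_\sigma)}(u\circ\iota^{-1})w\,d\nu$. This equals $d^{-1}\int u\cdot(w\circ\iota)\,d\nu$, because $\iota(C_\sigma)$ is a coset of the subgroup $\iota(\Gamma)$ of index $d$.

Next, $(L1_U)(g)$ counts the points of $f^{-1}(t)$ that lie on a ray fixed by $g$. So $L1_U\geq1_U$. Both sides have the same integral by the first part, and hence agree almost everywhere. Applying the first part $j$ times gives \eqref{eq:invariance}.
\end{proof}

\subsection{Independence of distant levels}

Let $N_n$ be the kernel of the action of $\Gamma$ on $f^{-n}(t)$. The next lemma is a form of the mixing property established for tamely ramified polynomials in \cite{FR}. The covers in its proof are the dynamical pullbacks considered by Adams and by Radi, see \cite[\S1]{FR} and \cite{Ra3}.

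\begin{lemma}\label{lem:mixing}
Suppose that $f$ is not toric, and let $m,n\geq0$. Then $N_n\,\iota^{-j}(N_m)=\Gamma$ for all large $j$.
\end{lemma}
\begin{proof}
Otherwise some proper normal subgroup $M\supset N_n$ of $\Gamma$ equals $N_n\iota^{-j}(N_m)$ for infinitely many $j$. For these $j$ we have $M=\iota^{-j}(\iota^j(M)N_m)$. Only finitely many subgroups contain $N_m$, so $\iota^j(M)N_m$ takes the same value for two of them. It follows that $\iota^{-r}(M)=M$ for some $r\geq1$, and we may pass to a multiple to get $r\geq\max(n,3)$.

Let $E$ be the fixed field of $M$, and put $t_r:=\theta^r(t)\in f^{-r}(t)$ and $D:=d^r$. From $\iota^r(M)=M\cap\iota^r(\Gamma)$ we obtain $\theta^r(E)=E(t_r)$. This field lies in the splitting field of $f^r(x)-t$. There the ramification index over $t=\infty$ is $D$, which is already attained in $\kb(t_r)$. So $E(t_r)/\kb(t_r)$ is unramified at infinity. Applying $\theta^{-r}$, we see that the same holds for $E/\kb(t)$.

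Let $Y$ be the smooth projective curve with function field $E$, and let $\gamma$ be its genus. The embedding $\theta^{-r}\colon E\to E$ defines a separable morphism $F\colon Y\to Y$ with $t\circ F=f^r\circ t$, which therefore has degree $D$. The set $\Sigma$ of poles of $t$ has $[\Gamma:M]\geq2$ elements and satisfies $F^{-1}(\Sigma)=\Sigma$. Hence $F$ is totally ramified at every point of $\Sigma$, and the Riemann--Hurwitz formula gives
\[2\gamma-2\geq D(2\gamma-2)+|\Sigma|(D-1).\]
Thus $\gamma=0$ and $|\Sigma|=2$. After conjugating $f$ over $\kb$, we can choose a coordinate $z$ on $Y$ with $t=z+z^{-1}$. Then $F$ is a constant multiple of $z^{\pm D}$, so $f^r(z+z^{-1})=cz^D+c^{-1}z^{-D}$ for some $c$. Symmetry under $z\mapsto z^{-1}$ forces $c=\pm1$. So $f^r$ is special, as is its right factor $f^3$. By Lemma~\ref{lem:glue}(ii), $f$ is toric, a contradiction.
\end{proof}

\subsection{The bound for stable factors}

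\begin{proposition}\label{prop:bound}
If $f$ is not toric and $\delta_f(\sigma)>0$, then $(f,\sigma)$ has at most $1/\delta_f(\sigma)$ stable factors.
\end{proposition}
\begin{proof}
Let $r_m=\int X_m^2\,d\nu$ be the number of stable factors that divide $f^m(x)-f^m(y)$. Each of these polynomials divides the next, so it suffices to show that $\nu(U)r_m\leq1$ for all $m$.

Let $j\geq m$. As in the martingale argument of \cite{Jon}, inertia at infinity provides an element of $\Gamma$ that acts on $f^{-j}(t)$ as a $d^j$-cycle. Its $d^m$th power lies in $N_m$ and is transitive on each fibre of $f^{-j}(t)\to f^{-m}(t)$. So the $\Gamma$-orbits on $f^{-j}(t)\times f^{-m}(t)$ correspond bijectively to those on $f^{-m}(t)\times f^{-m}(t)$. With Lemma~\ref{lem:fixed} we get
\[\int X_m\circ\iota^j\,d\nu=\int X_jX_m\,d\nu=r_m.\]

Now fix $n$. The function $1_{U_n}$ is invariant under translation by $N_n$, and $X_m\circ\iota^j$ is invariant under translation by $\iota^{-j}(N_m)$. For large $j$, Lemma~\ref{lem:mixing} shows that $\Gamma$ maps onto $\Gamma/N_n\times\Gamma/\iota^{-j}(N_m)$, so the two functions are independent. Using \eqref{eq:invariance} and $X_m\leq d^m$, we find
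\[\nu(U_n)r_m=\int_{U_n}X_m\circ\iota^j\,d\nu\leq\int_UX_m\,d\nu+d^m\nu(U_n\setminus U)\leq1+d^m\nu(U_n\setminus U).\]
Letting $n\to\infty$ completes the proof.
\end{proof}

\section{Classification of polynomials with finitely many stable factors}\label{sec:class}

This section is devoted to the following result.

\begin{thm}\label{thm:algebraic}
Let $f\in k[x]$ have degree $d\geq2$ not divisible by the characteristic, and let $\sigma\in\Gal(\kb/k)$. If $(f,\sigma)$ has only finitely many stable factors, then $f$ is toric, of Schur type for $\sigma$, or of folded type for $\sigma$.
\end{thm}

\subsection{The lattice of right factors}

Let $\CL$ be the set of degrees of right factors of iterates of $f$. By Lemma~\ref{lem:basic}(ii) it is closed under $\gcd$ and $\lcm$. For $a\in\CL$ choose such a right factor $P_a\in k[x]$ of degree $a$, with $P_{d^s}=f^s$, and denote its target line by $\A_a$. For $a\mid b$ in $\CL$, the \emph{section} $[a,b]\colon\A_a\to\A_b$ is the polynomial over $k$ with $P_b=[a,b]\circ P_a$. Any statement about $[a,b]$ includes the assertion that $a,b\in\CL$. The right factors of $[a,b]$ are the sections $[a,c]$ with $c\mid b$. In particular, if $[a,b]$ is special, then all integers $c$ with $a\mid c\mid b$ belong to $\CL$.

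\begin{lemma}\label{lem:parallel}
The following hold:
\begin{enumerate}[(i)]
\item For $a\in\N$ we have $a\in\CL$ if and only if $da\in\CL$. Up to coordinates, $[da,db]=[a,b]$.
\item For $b,c\in\CL$, the section $[\gcd(b,c),b]$ is cyclic, respectively dihedral, if and only if $[c,\lcm(b,c)]$ is.
\item The same holds for two sections $[a,\ell^ja]$ and $[b,\ell^jb]$, where $\ell$ is a prime with $v_\ell(a)=v_\ell(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(ii), the right factors of degree $da$ of $f^{n+1}$ are the polynomials $V\circ f$ with $V$ a right factor of degree $a$ of $f^n$. This gives (i).

For (ii), put $g=\gcd(b,c)$ and let $B$ run through the basic sets of $P_b$. By Lemma~\ref{lem:basic}(i), the sets $B^g$ are the basic sets of the first section, and the sets $B^c=(B^g)^{c/g}$ are basic sets of the second. As $c/g$ is prime to the common degree $b/g$, the two partitions differ by an automorphism of $\mu_{b/g}$. Now apply Lemma~\ref{lem:normal}. For (iii), use (ii) to compare both sections with $[g,\ell^jg]$, where $g=\gcd(a,b)$.
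\end{proof}

We call a special polynomial of degree $n\geq2$ \emph{unstable} if $\sigma$ moves the basic set of a generator $\zeta$ of $\mu_n$. This means $\sigma(\zeta)\neq\zeta$ in the cyclic case and $\sigma(\zeta)\neq\zeta^{\pm1}$ in the dihedral case, so it depends only on the kind and the degree. By Lemma~\ref{lem:standard}, an unstable special section of odd prime degree is a $\sigma$-exceptional Dickson polynomial, up to linear polynomials over $k$.

\begin{lemma}\label{lem:block}
Suppose that $n\in\CL$ has a unique maximal proper divisor in $\CL$ with respect to divisibility. If $\sigma$ moves a basic set $B$ of $P_n$ that contains a generator of $\mu_n$, then some section $[m,n]$ is special, unstable and of prime power degree.
\end{lemma}
\begin{proof}
Let $\mu_m$ be the radical of $B$. Then $m\in\CL$ by Lemma~\ref{lem:basic}, and $m\neq n$ since $1\notin B$. The set $B^m$ is a basic set of $[m,n]$ with trivial radical, and it contains a generator of $\mu_{n/m}$. As $B$ is its full preimage in $\mu_n$, it is moved by $\sigma$. This excludes case (a) of Theorem~\ref{thm:LM}. In case (c), $n$ would be the least common multiple of two proper divisors in $\CL$, contrary to the hypothesis. So (b) holds, and $[m,n]$ is special by Lemma~\ref{lem:normal}. Then $n/\ell\in\CL$ for every prime $\ell\mid n/m$, so there is only one such prime.
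\end{proof}

\subsection{Overlapping blocks}

For the rest of the section we assume that $(f,\sigma)$ has only finitely many stable factors.

\begin{lemma}\label{lem:prime}
Every indecomposable section is special and has prime degree.
\end{lemma}
\begin{proof}
Choose $s$ such that the basic sets of all stable factors lie in $\mu_{d^s}$. Let $[a,b]$ be indecomposable. By Lemma~\ref{lem:parallel}(i) we may assume that $d^s\mid a$. Let $n\in\CL$ be minimal with $n\mid b$ and $n\nmid a$. Then $\lcm(n,a)=b$, and every proper divisor of $n$ in $\CL$ divides $n':=\gcd(n,a)$. Since $n\nmid d^s$, Lemma~\ref{lem:block} provides a special section $[m,n]$ with $m\mid n'$. Hence $[n',n]$ is special, and being indecomposable it has prime degree. Lemma~\ref{lem:parallel}(ii) transfers this to $[a,b]$.
\end{proof}

Fix a prime $\ell\mid d$. For $i\geq1$, let $n_i$ be the least element of $\CL$ divisible by $\ell^i$. It divides every other such element. By Lemma~\ref{lem:prime}, the only maximal proper divisor of $n_i$ in $\CL$ is $n_i/\ell$. In particular, $v_\ell(n_i)=i$ and $n_{i-1}\mid n_i/\ell$. Lemma~\ref{lem:block} shows that, for all large $i$,
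\begin{equation}\label{eq:block}
[n_i/\ell^j,n_i]\text{ is special and unstable for some }j=j(i)\geq1.
\end{equation}

The next lemma is a special case of Ritt's second theorem, compare \cite{MZ}.

\begin{lemma}\label{lem:square}
Let $b,c\in\CL$ and $g=\gcd(b,c)$. If $[g,b]$ is special of degree $e\geq3$, then $[g,\lcm(b,c)]$ is special.
\end{lemma}
\begin{proof}
Choose a maximal chain $g=c_0\mid c_1\mid\dots\mid c_r=c$ in $\CL$. By Lemma~\ref{lem:parallel}(ii) there are coordinates in which all sections $[c_i,ec_i]$ equal $R$, where $R$ is $x^e$ or $T_e$. It suffices to show that each $W=[c_{i-1},c_i]$ is then standard of the same kind. Its degree $w$ is prime to $e$, and $R\circ W=\widetilde W\circ R$ for a polynomial $\widetilde W$. Let $\zeta$ generate $\mu_e$.

If $R=x^e$, then $W(\zeta x)=\zeta^wW(x)$. So $W$ has no terms of degree $w-1$, $w-2$ or $0$. As $W$ is special by Lemma~\ref{lem:prime}, it is a monomial by Lemma~\ref{lem:standard}, the case $w=2$ being immediate.

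If $R=T_e$, write $W(z+z^{-1})=u+u^{-1}$, where $u\in\kb((1/z))$ has a pole of order $w$. Then $u^e+u^{-e}$ is invariant under $z\mapsto\zeta z$, so $u(\zeta z)=\zeta^wu(z)$. Hence both $u+u^{-1}$ and $\zeta^wu+\zeta^{-w}u^{-1}$ are Laurent polynomials. Since $\zeta^w\neq\zeta^{-w}$, so are $u$ and $u^{-1}$, and thus $u=\alpha z^w$. Symmetry under $z\mapsto z^{-1}$ gives $\alpha=\pm1$, that is, $W=\pm T_w$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Put $e=\ell$ if $\ell$ is odd, and $e=4$ if $\ell=2$. If $[n_i/(\ell e),n_i]$ is special for all large $i$, then $f$ is toric.
\end{lemma}
\begin{proof}
Suppose that the hypothesis holds for $i\geq i_0$, and let $i>i_0$. The section $[n_{i-1}/e,n_{i-1}]$ is special. Lemma~\ref{lem:square} with $b=n_{i-1}$ and $c=n_i/(\ell e)$ shows that $[n_{i-1}/e,n_i/\ell]$ is special. This section overlaps $[n_i/(\ell e),n_i]$ in degree $e\geq3$, so $[n_{i-1}/e,n_i]$ is special by Lemma~\ref{lem:glue}(i). Consecutive sections of the latter form again overlap in degree $e$. By induction, $[a,n_i]$ is special for all $i\geq i_0$, where $a:=n_{i_0}/e$.

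Choose $s$ with $a\mid d^s$, and put $c=d^{s+3}$. Take $i$ so large that $n_i/\gcd(n_i,c)\geq3$. By Lemma~\ref{lem:square}, $[\gcd(n_i,c),\lcm(n_i,c)]$ is special. Gluing it to $[a,n_i]$, we see that $[a,\lcm(n_i,c)]$ is special. Hence so is $[d^s,d^{s+3}]=f^3$, and Lemma~\ref{lem:glue}(ii) applies.
\end{proof}

\begin{proposition}\label{prop:nontoric}
Suppose that $f$ is not toric.
\begin{enumerate}[(i)]
\item Every section of odd prime degree is unstable.
\item If $d$ is even and $\ell=2$, then $[n_i/4,n_i]$ is cyclic for all large $i$, and $\sigma$ moves $\sqrt{-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that a section of odd prime degree $\ell$ is not unstable. By Lemma~\ref{lem:parallel}(i) and (iii), the same is true of $[n_i/\ell,n_i]$ for infinitely many $i$. For such an $i$, if it is large, we must have $j(i)\geq2$ in \eqref{eq:block}. So $[n_i/\ell^2,n_i]$ is special, and its two factors of degree $\ell$ are of the same kind. By Lemma~\ref{lem:parallel}(iii), $[n_{i-1}/\ell,n_{i-1}]$ is not unstable either. Descending induction shows that $[n_i/\ell^2,n_i]$ is special for all large $i$. This contradicts Lemma~\ref{lem:rigid} and proves (i).

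Let $\ell=2$. A quadratic polynomial is never unstable, so $j(i)\geq2$ and $[n_i/4,n_i]$ is special for all large $i$. Suppose that it is dihedral for a large $i$. As $T_4$ is never unstable, we get $j(i)\geq3$. Then $[n_i/8,n_i]$ and $[n_i/8,n_i/2]$ are dihedral, and so is $[n_{i-1}/4,n_{i-1}]$ by Lemma~\ref{lem:parallel}(iii). If this happened for infinitely many $i$, then $[n_i/8,n_i]$ would be special for all large $i$, contradicting Lemma~\ref{lem:rigid}. So $[n_i/4,n_i]$ is cyclic for all large $i$. If $\sigma$ fixed $\sqrt{-1}$, then $x^4$ would not be unstable. We would have $j(i)\geq3$ for all large $i$, and reach the same contradiction.
\end{proof}

\subsection{Overlaps of degree two}

Now suppose that $d$ is even and $f$ is not toric. Take $\ell=2$ and put $b_i:=n_{i+1}/2$. Then $v_2(b_i)=i$ and $2b_i\mid b_{i+1}$. By Proposition~\ref{prop:nontoric}(ii) there is $i_0\geq1$ such that $[b_i/2,2b_i]$ is cyclic for $i\geq i_0$.

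We call $a\in\CL$ \emph{centred} if $2a\in\CL$. In that case we place the origin of $\A_a$ at the critical point of the quadratic $[a,2a]$, which is defined over $k$. In these coordinates we have:
\begin{enumerate}[(C1)]
\item If $a\mid c$ are centred and $c/a$ is odd, then $W=[a,c]$ is an odd polynomial. Indeed, $W(x)^2$ is a polynomial in $x^2$, and $W$ has odd degree.
\item If $[a/2,2a]$ is cyclic, then $[a/2,a]$ is a multiple of $x^2$. Indeed, by Lemma~\ref{lem:standard} the quartic $(x^2+\beta)^2$ is cyclic only for $\beta=0$.
\end{enumerate}

\begin{lemma}\label{lem:word}
If $a$ is centred and $v_2(a)\geq i_0$, then $[a,da]$ is a composite of copies of $x^2$, maps $cx$ with $c\in k^\times$, and $\sigma$-exceptional Dickson polynomials.
\end{lemma}
\begin{proof}
Put $i=v_2(a)$ and $v=v_2(d)$, and let $a_j:=\lcm(a,b_{i+j})$ for $1\leq j\leq v$. Then $a_j/2=\lcm(a,b_{i+j}/2)$ and $2a_j=\lcm(a,2b_{i+j})$ lie in $\CL$, and $[a_j/2,2a_j]$ is cyclic by Lemma~\ref{lem:parallel}(iii). The element $2da\in\CL$ is divisible by $2^{i+v+1}$, hence by $2b_{i+v}$. So
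\[a\mid a_1/2\mid a_1\mid a_2/2\mid a_2\mid\dots\mid a_v\mid da\]
is a chain of centred elements. By (C1) and (C2), its sections are alternately odd polynomials and multiples of $x^2$.

Let $W$ be one of the odd sections, and suppose that $\deg W>1$. By Lemma~\ref{lem:prime} and Proposition~\ref{prop:nontoric}(i) we can write $W=R\circ D_m(x+\beta,\alpha)$ over $k$, with $D_m(x,\alpha)$ being $\sigma$-exceptional. The second highest coefficient of $W$ vanishes, so $\beta=0$. Then $R$ is odd as well, and we conclude by induction on the degree.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $a\in\CL$ and $v_2(a)\geq i_0$, then $2a\in\CL$ or $a/2\in\CL$.
\end{lemma}
\begin{proof}
Let $b=b_i$ with $i=v_2(a)$, and put $g=\gcd(a,b)$ and $m=\lcm(a,b)$. Then $g/2=\gcd(a,b/2)$ and $2m=\lcm(a,2b)$ belong to $\CL$. So we may assume that $a\neq g,m$. The integers $b/g$ and $a/g=m/b$ are then odd, coprime and at least $3$.

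The section $[g,b]$ has a special right factor $[g,g']$ of odd prime degree. Lemma~\ref{lem:square} for the pair $g',a$ shows that $[g,a]$ is special. For the pair $a,b$ it then shows that $[g,m]$ is special. Choose standard coordinates for the decomposition $[g,m]=[b,m]\circ[g,b]$. By (C1), $[b,m]$ is odd in the centred coordinates. Lemma~\ref{lem:standard} therefore shows that the standard and the centred coordinate on $\A_b$ have the same origin.

By (C1) we also have $[g/2,b/2]=xV(x^2)$ with $\deg V\geq1$, and by (C2) we have $[b/2,b]=cx^2$. In a suitable coordinate on $\A_g$ this gives $[g,b]=cxV(x)^2$, so the origin of $\A_b$ is a critical value of $[g,b]$. The characteristic does not divide $2b/g$, so $T_{b/g}$ has only simple zeros. Hence $[g,m]$ is cyclic, and $[b,m]$ is a monomial. Then $[b/2,m]$ is a monomial too, so $m/2\in\CL$. Finally, $a/2=\gcd(a,m/2)\in\CL$.
\end{proof}

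\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Suppose that $f$ is not toric. If $d$ is odd, decompose $f=[1,d]$ into indecomposable sections. By Lemma~\ref{lem:prime} and Proposition~\ref{prop:nontoric}(i), $f$ is of Schur type.

Let $d$ be even. Then $\sigma$ moves $\sqrt{-1}$ by Proposition~\ref{prop:nontoric}(ii). Take $s>i_0$. Lemma~\ref{lem:dichotomy} for $d^s$, combined with Lemma~\ref{lem:parallel}(i), gives $2\in\CL$ or $d/2\in\CL$. If $2\in\CL$, then $f=h(x^2)$ after conjugation by a translation over $k$. The element $a=d^s$ is centred, and $[a,da]=h(x^2)$ in centred coordinates. If $d/2\in\CL$, then $f=cV(x)^2+c'$ over $k$, and conjugation by $cx+c'$ brings $f$ into the form $h(x)^2$. Now $a=d^s/2$ is centred. With $P_a=h\circ f^{s-1}$ and $P_{da}=h\circ f^s$, we again have $[a,da]=h(x^2)$ in centred coordinates. In both cases Lemma~\ref{lem:word} shows that $f$ is of folded type.
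\end{proof}

\section{Periodic points over finite fields and modulo primes}\label{sec:transfer}

\begin{lemma}\label{lem:count}
Let $f\in\F_q[x]$ and $n\geq1$. If $f$ is of Schur type, then $|f^n(\F_q)|=|\Per(f,\F_q)|=q$. If $f$ is of folded type, then $|f^n(\F_q)|=|\Per(f,\F_q)|=(q+1)/2$.
\end{lemma}
\begin{proof}
Recall that $\Per(f,\F_q)=f^n(\F_q)$ for large $n$. A polynomial of Schur type is a composite of permutations. In the folded case put $g(x)=h(x^2)$. Odd permutations induce bijections of $\F_q/\{\pm1\}$, and so does $x^2$ because $-1$ is not a square. Hence $g$ induces a bijection of this set of $(q+1)/2$ elements. As $g^n$ is even, it takes exactly $(q+1)/2$ values. The polynomial $h(x)^2$ takes its values in the set of squares, and it permutes that set since it sends $x^2$ to $g(x)^2$.
\end{proof}

Uniformity in $f$ will come from an ultraproduct. Let $\CU$ be a free ultrafilter on $\N$, let $q_i\to\infty$ be prime powers coprime to $d$, and let $f_i\in\F_{q_i}[x]$ have degree $d$. The field $\prod_\CU\F_{q_i}$ is perfect, and its characteristic does not divide $d$. Let $k$ be a perfect subfield containing the coefficients of $f:=(f_i)$. We take $\kb$ inside $\prod_\CU\overline{\F}_{q_i}$, and let $\sigma\in\Gal(\kb/k)$ be induced by the Frobenius maps.

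\begin{lemma}\label{lem:transfer}
In this situation the following hold:
\begin{enumerate}[(i)]
\item $\lim_\CU|f_i^n(\F_{q_i})|/q_i=\nu(U_n)$ for every $n$. In particular,
\[\lim\nolimits_\CU|\Per(f_i,\F_{q_i})|/q_i\leq\delta_f(\sigma).\]
\item If $f$ is toric, of Schur type for $\sigma$, or of folded type for $\sigma$, then the same holds for $\CU$-almost all $f_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_i(y)$ be the number of solutions of $f_i^n(x)=y$ in $\F_{q_i}$, viewed as a random variable on $\F_{q_i}$ with the uniform distribution. Its $j$th moment is $q_i^{-1}$ times the number of rational points on the curve \eqref{eq:curve} for $f_i$. By the Lang--Weil estimate \cite{LW}, this is the number of Frobenius-invariant geometric components up to an error $O(q_i^{-1/2})$, with a constant that depends only on $d,n,j$.

Over algebraically closed fields, irreducibility of an algebraic set given by a bounded number of equations of bounded degree is a first-order condition on the coefficients \cite{vdDS}. By \L o\'s's theorem, the components of the curve for $f$ thus correspond to those for $\CU$-almost all $f_i$, compatibly with $\sigma$ and Frobenius. So the $j$th moment of $Y_i$ converges along $\CU$ to $\int X_n^j\,d\nu$. All these variables take values in $\{0,\dots,d^n\}$, hence their distributions converge. This proves (i).

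Each property in (ii) is witnessed by finitely many equations and inequations between finitely many elements of $k$ or $\kb$ and their images under $\sigma$. These persist for $\CU$-almost all $i$.
\end{proof}

\begin{proposition}\label{prop:uniform}
Given $d\geq2$ and $\varepsilon>0$, there is $q_0$ with the following property. If $q\geq q_0$ is coprime to $d$ and $f\in\F_q[x]$ has degree $d$ and at least $\varepsilon q$ periodic points, then $f$ is toric, of Schur type or of folded type.
\end{proposition}
\begin{proof}
Otherwise there are counterexamples $f_i\in\F_{q_i}[x]$ with $q_i\to\infty$. Take $k=\prod_\CU\F_{q_i}$. Then $\delta_f(\sigma)\geq\varepsilon$ by Lemma~\ref{lem:transfer}(i). By Proposition~\ref{prop:bound} and Theorem~\ref{thm:algebraic}, $f$ is toric, or of Schur or folded type for $\sigma$. This contradicts Lemma~\ref{lem:transfer}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
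Let $(\mathfrak p_i)$ be a sequence of distinct primes of $k$ of good reduction that do not divide $d$, each extended to $\kb$. Reduction embeds $\kb$ into $\prod_\CU\overline{\F}_{\mathfrak p_i}$. So Lemma~\ref{lem:transfer} applies to $k$ and $f$, with $\sigma$ the limit along $\CU$ of the Frobenius elements. By Chebotarev's theorem, every $\sigma\in\Gal(\kb/k)$ arises in this way.

If $f$ is of Schur or folded type for $\sigma$, Lemmas~\ref{lem:count} and~\ref{lem:transfer} show that $\delta_f(\sigma)$ is $1$ or $1/2$, respectively. They also show that the proportion of periodic points has this limit along $\CU$. If $f$ is of neither type and is not toric, then $\delta_f(\sigma)=0$ by Proposition~\ref{prop:bound} and Theorem~\ref{thm:algebraic}. This proves the last assertion. Each of (1) and (2) implies that $\delta_f(\sigma)>0$ for some $\sigma$, by Lemma~\ref{lem:transfer}(i) and \eqref{eq:FPP}. Hence each implies (3).

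Conversely, if $f$ is of Schur or folded type for one $\sigma$, then it is so for an open set of $\sigma$, and (1) and (2) follow from the previous paragraph. Now let $f$ be conjugate to $x^d$ or $\pm T_d$ over a finite extension $k'$ of $k$. The cyclotomic character of $k'$ has open image in $\prod_{\ell\mid d}\Z_\ell^\times$. So for some $s$, the open set of those $\sigma\in\Gal(\kb/k')$ that act nontrivially on $\mu_{\ell^s}$ for all primes $\ell\mid d$ is nonempty. Take a sequence of primes giving such a $\sigma$. For $\CU$-almost all $i$, the conjugacy is defined over $\F_{\mathfrak p_i}$, and the group $H$ of elements of order prime to $d$ has index at most $d^s$ in $\F_{\mathfrak p_i}^\times$. Now $x^d$ permutes $H$, and $T_d$ permutes $\{z+z^{-1}\mid z\in H\}$. The map $-T_d$ is conjugate to $T_d$ if $d$ is even, and has the same second iterate if $d$ is odd. So the proportion of periodic points has limit at least $1/(2d^s)$ along $\CU$. This gives (1), and by Lemma~\ref{lem:transfer}(i) also (2).
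\end{proof}

\section{Polynomials over the rationals and shifted Chebyshev polynomials}\label{sec:examples}

Let $\mathcal D$ consist of the powers $x^\ell$ for primes $\ell\geq3$ and the polynomials $D_\ell(x,a)$ for primes $\ell\geq5$ and $a\in\Q^\times$.

\begin{corollary}\label{cor:Q}
Let $f\in\Q[x]$ have degree $d\geq2$, and suppose that $f$ is not toric. Then $|\Per(f,\F_p)|/p\to0$ as $p\to\infty$, except precisely in the following cases:
\begin{enumerate}[(i)]
\item $f$ is a composite of linear polynomials over $\Q$ and members of $\mathcal D$.
\item $f$ is conjugate over $\Q$ to $h(x^2)$ or $h(x)^2$, where $h(x^2)$ is a composite of copies of $x^2$, maps $cx$ with $c\in\Q^\times$, and members of $\mathcal D$.
\end{enumerate}
Put $c_\ell=2$ if some $D_\ell(x,a)$ with $a\neq0$ occurs in the composite, and $c_\ell=1$ otherwise. Then
\[\FPP(f/\Q)=\kappa\prod_{\ell\mid d,\ \ell\text{ odd prime}}\Bigl(1-\frac{c_\ell}{\ell-1}\Bigr),\]
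where $\kappa=1$ in case (i) and $\kappa=1/4$ in case (ii).
\end{corollary}
\begin{proof}
For $a\neq0$, the polynomial $D_3(x,a)$ is never $\sigma$-exceptional. On the other hand, there is $\sigma$ that squares all roots of unity of odd order and moves $\sqrt{-1}$, and for this $\sigma$ all members of $\mathcal D$ are $\sigma$-exceptional. The first claim thus follows from Theorem~\ref{thm:number}. By Lemma~\ref{lem:parallel}(i) and (iii), $c_\ell=2$ if and only if $f$ has a dihedral section of degree $\ell$, so $c_\ell$ does not depend on the decomposition. Hence $\delta_f(\sigma)\neq0$ exactly when the cyclotomic character of $\sigma$ avoids $c_\ell$ classes modulo each odd prime $\ell\mid d$ and, in case (ii), is $3$ modulo $4$. Now apply \eqref{eq:FPP}.
\end{proof}

\begin{example}
The polynomial from the introduction is $f=T_5(x)^2=T_{10}+2$. It is not toric, because its critical value $4$ has an infinite orbit. It has $(p+1)/2$ periodic points modulo every prime $p\equiv3,7\pmod{20}$, and $o(p)$ periodic points modulo the remaining primes. We have $\FPP(f/\Q)=1/8$.

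Both forms in Definition~\ref{def:types}(iii) are needed. For $h(x)=T_7(T_5(x-2)+2)$ we have $h(x^2)=T_7\circ x^2\circ T_5$, so $h(x)^2$ falls under Corollary~\ref{cor:Q}(ii). It is not conjugate to an even polynomial. Indeed, its centre of symmetry would have to be $x=2$, and $T_7(2+y)\neq\pm T_7(2-y)$.
\end{example}

\begin{corollary}
Let $d=2^a3^b$ with $a\geq1$. As $q\to\infty$ through prime powers coprime to $d$, we have $|\Per(f,\F_q)|=o(q)$ uniformly over all $f\in\F_q[x]$ of degree $d$ that are not toric. In particular, for odd $q$ this holds for $x^2+c$, uniformly in $c\in\F_q\setminus\{0,-2\}$.
\end{corollary}
\begin{proof}
Polynomials of Schur type have odd degree. In degree $d$ the only Dickson polynomial available for the folded type is $x^3$, so a polynomial of that type is conjugate to a monomial. Now apply Theorem~\ref{thm:finite}(3).
\end{proof}

Our classification uses the cyclic inertia group at infinity throughout, and the passage to an ultraproduct loses all quantitative information. This leaves two problems.

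\begin{question}
What is the list corresponding to Definition~\ref{def:types} for rational functions? Can $\varepsilon q$ in Theorem~\ref{thm:finite}(3) be replaced by $O_d(q/\log\log q)$?
\end{question}

\end{document}
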